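\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\rev}[1]{\overleftarrow{#1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\hgt}{ht}
\allowdisplaybreaks

\begin{document}

\title[Linear equations in reversed primes]{Linear equations in reversed primes and Gowers uniformity under digital reversal}
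\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A reversed prime is obtained by reading the base-$b$ digits of a prime in the opposite order. We prove the analogue of the Green--Tao--Ziegler theorem for these numbers, in every base $b\geq 2$. Namely:
\begin{enumerate}
\item Every system of linear forms of finite complexity takes reversed prime values, or any prescribed mixture of prime and reversed prime values, with the expected frequency.
\item The reversed primes contain arbitrarily long arithmetic progressions, as well as a wide class of polynomial progressions, and these can be counted asymptotically.
\item Weyl sums of every degree over reversed primes agree with those of an explicit model, up to a saving of any power of the logarithm.
\end{enumerate}
The simplest cases confirm a conjecture of Harm and Johnston on sums of three or more reversed primes. All of these results follow from the Gowers uniformity, of every order, of the reversed primes. We deduce this from the uniformity of the ordinary M\"obius function, using an inverse theorem whose structured functions are preserved by reversal.
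\end{abstract}

\maketitle

\section{Introduction}
\subsection{Reversed primes and the Green--Tao theorem}
Fix a base $b\geq2$, and let $\rev{n}$ be the integer whose digits are those of $n$ in the opposite order. When $p$ is prime, $\rev{p}$ is called a \emph{reversed prime}. In base $10$, for instance, the reversed primes
\[
92=\rev{29},\quad 95=\rev{59},\quad 98=\rev{89},\quad 101=\rev{101},\quad 104=\rev{401},\quad 107=\rev{701}
\]
form an arithmetic progression. The distribution of reversed primes in residue classes was determined by Bhowmik and Suzuki~\cite{BS1,BS2} and by Dartyge, Rivat and Swaenepoel~\cite{DRS}. Harm and Johnston~\cite{HJ} then solved the equations $N=p_1+\rev{p_2}+\rev{p_3}$ and $N=p_1+p_2+\rev{p_3}$ for large odd $N$. They need one summand to be an ordinary prime, so that Vinogradov's estimate covers the minor arcs, and they leave equations in reversed primes alone as conjectures.

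In this paper we count solutions to all linear systems of finite complexity. This is the class of systems treated for the primes by Green, Tao and Ziegler~\cite{GTlin,GTmob,GTZ}. Two consequences can be stated without any notation.

\begin{theorem}\label{apthm}
In every base, the reversed primes contain arbitrarily long arithmetic progressions.
\end{theorem}

\begin{theorem}\label{polythm}
Let $P_1,\dots,P_t\in\Z[y]$ vanish at $0$, and suppose that these polynomials and their pairwise differences all have the same degree $\ell\geq1$. In every base, there are infinitely many pairs $x,y\geq1$ for which
\[
x,\quad x+P_1(y),\quad\dots,\quad x+P_t(y)
\]
are all reversed primes.
\end{theorem}

Progressions of length four already lie outside the range of the classical circle method. For ordinary primes, the asymptotic theory of linear patterns was made quantitative by Tao and Ter\"av\"ainen~\cite{TT} and Leng~\cite{Leng}, and that of polynomial patterns is due to Tao and Ziegler~\cite{TZpoly} and Matthiesen, Ter\"av\"ainen and Wang~\cite{MTW}. The linear theory has recently been extended to Piatetski-Shapiro primes~\cite{SS} and to primes with a condition on their digit sum~\cite{Menon}. Those are subsets of the primes, whose patterns are still patterns of primes. Reversal, in contrast, sends carries in the opposite direction, so that a linear relation among the $\rev{p_i}$ does not give a fixed linear relation among the $p_i$.

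\subsection{Further notation and a uniformity theorem}
Put $W=b^3-b$, and let $\fB$ be the set of positive integers whose leading digit is coprime to $b$. As in~\cite{HJ}, we count only reversed primes coprime to $W$. So, let
\[
\rev{\Lambda}(n):=\begin{cases}\log p,&\text{if $n=\rev{p}$ and $(n,W)=1$,}\\0,&\text{otherwise,}\end{cases}
\qquad
w(n):=\frac{W}{\varphi(W)}\one_{(n,W)=1}\one_{n\in\fB}.
\]
We also write $\Lambda'(n)=\log n$ if $n$ is prime and $\Lambda'(n)=0$ otherwise. For a function $f$ on an abelian group and $h=(h_1,\dots,h_s)$, let
\[
\Delta_hf(x):=\prod_{\omega\in\{0,1\}^s}\cC^{|\omega|}f(x+\omega\cdot h),
\]
where $\cC$ is complex conjugation. The Gowers norms are defined by
\[
\|f\|_{U^s(G)}^{2^s}:=\E_{x\in G,\,h\in G^s}\Delta_hf(x),\qquad
\|f\|_{U^s(\Z^d)}^{2^s}:=\sum_{x,h}\Delta_hf(x),
\]
for $G$ finite and for $f$ finitely supported respectively. Finally,
\[
\|f\|_{U^s[N]}:=N^{-(s+1)/2^s}\|f\one_{[0,N)}\|_{U^s(\Z)}.
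\]
Our main technical result is that these norms cannot distinguish the reversed primes from the model $w$.

\begin{theorem}[Gowers uniformity of reversed primes]\label{mainthm}
For all $b\geq2$, $s\geq2$ and $A>0$,
\[
\|\rev{\Lambda}-w\|_{U^s[N]}\ll_{b,s,A}(\log N)^{-A}.
\]
\end{theorem}

The usual route to such a bound would require Type II estimates for nilsequences evaluated at $\rev{mn}$. We avoid this by showing that a function with a large Gowers norm correlates with a product of boundedly many functions, each depending on only a small proportion of the digits. That description is unaffected by reversal. We then bound Type II sums against any such product by an ordinary Gowers norm of the M\"obius function, which is small by a theorem of Leng~\cite{Leng}.

Several ingredients are borrowed. The inverse theorem uses the repeated substitution of dual functions, which Manners~\cite{Manners} calls stashing. Controlling Type II sums by Gowers norms through concatenation is an idea of Green and Sawhney~\cite{GS}. Concatenation itself is due to Tao and Ziegler~\cite{TZcon}, and we use the quantitative argument of Kuca~\cite{Kuca} and Kravitz, Kuca and Leng~\cite{KKL}. Shifts which leave chosen blocks of digits unchanged appear in the work of Mauduit and Rivat~\cite{MR} and Spiegelhofer~\cite{Spi}.

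\subsection{Asymptotics for linear and polynomial patterns}
We now give the general counting theorem. Its error term has the same strength as Leng's for the primes~\cite{Leng}, which is the case $r=t$.

\begin{theorem}[Linear equations in reversed primes]\label{linthm}
Fix $b\geq2$, $C,D,t\geq1$ and $0\leq r\leq t$. Let $\psi_1,\dots,\psi_t:\Z^D\to\Z$ be affine-linear forms with $|\psi_i(0)|\leq CN$. Suppose that their linear parts are non-zero, are pairwise linearly independent, and have coefficients at most $C$ in absolute value. Then, for any convex $\Omega\subseteq[-N,N]^D$ and any $A>0$,
\[
\sum_{n\in\Omega\cap\Z^D}\ \prod_{i\leq r}\Lambda'(\psi_i(n))\prod_{i>r}\rev{\Lambda}(\psi_i(n))
=\cS\prod_p\beta_p+O_{b,C,D,t,A}\left(\frac{N^D}{(\log N)^A}\right).
\]
Here, $\cS$ is the number of $n\in\Omega\cap\Z^D$ with $\psi_i(n)>0$ for $i\leq r$ and $\psi_i(n)\in\fB$ for $i>r$, and
\[
\beta_p:=\E_{n\in(\Z/p\Z)^D}\prod_{i\leq t_p}\frac{p}{p-1}\one_{p\nmid\psi_i(n)},\qquad
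t_p:=\begin{cases}t,&\text{if $p\mid W$,}\\ r,&\text{if $p\nmid W$.}\end{cases}
\]
\end{theorem}

When $r=0$ the product over $p$ is finite. For example, for each $k\geq3$,
\begin{equation}\label{apasym}
\sum_{\substack{n,h\geq1\\n+(k-1)h\leq N}}\prod_{j=0}^{k-1}\rev{\Lambda}(n+jh)
=\cS\prod_{p\mid W}\frac{\max(1,p-k+1)\,p^{k-2}}{(p-1)^{k-1}}+O_{b,k,A}\left(\frac{N^2}{(\log N)^A}\right),
\end{equation}
where $\cS$ counts the $k$-term progressions in $\fB\cap[1,N]$. Since $\fB$ contains every interval $[b^j,2b^j)$, we have $\cS\asymp N^2$, and Theorem~\ref{apthm} follows.

The case of a single equation gives Conjecture~6.1 of~\cite{HJ} for $k\geq3$, together with Conjectures~1.7 and~6.4 of that paper.

\begin{corollary}\label{sumcor}
Let $k\geq3$, and let $\cS_{0,k}(N)$ be the number of solutions to $n_1+\dots+n_k=N$ with all $n_i\in\fB$. For any $A>0$,
\[
\sum_{n_1+\dots+n_k=N}\rev{\Lambda}(n_1)\cdots\rev{\Lambda}(n_k)=\fS_k(N)\cS_{0,k}(N)+O_{b,k,A}\left(\frac{N^{k-1}}{(\log N)^A}\right),
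\]
where
\[
\fS_k(N):=\prod_{\substack{p\mid W\\p\mid N}}\left(1-\left(\frac{-1}{p-1}\right)^{k-1}\right)\prod_{\substack{p\mid W\\p\nmid N}}\left(1-\left(\frac{-1}{p-1}\right)^{k}\right).
\]
Every large integer is a sum of $O_b(1)$ reversed primes, and in base $10$ every large odd integer is a sum of three.
\end{corollary}

For non-linear problems it is simplest to express the main terms through $w$. The third part below reduces the Waring--Goldbach problem for reversed primes to Waring's problem with size and congruence conditions.

\begin{theorem}\label{nonlinthm}
Fix $b\geq2$, $\ell\geq1$ and $A>0$.
\begin{enumerate}
\item Uniformly for real polynomials $P$ of degree at most $\ell$,
\[
\sum_{n\leq N}\big(\rev{\Lambda}(n)-w(n)\big)e(P(n))\ll\frac{N}{(\log N)^A}.
\]
\item For fixed $P_1,\dots,P_t$ as in Theorem~\ref{polythm}, and with $P_0=0$,
\[
\sum_{x\leq N^\ell}\sum_{y\leq N}\left(\prod_{i=0}^t\rev{\Lambda}(x+P_i(y))-\prod_{i=0}^tw(x+P_i(y))\right)\ll\frac{N^{\ell+1}}{(\log N)^A}.
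\]
\item For fixed $t\geq2^\ell+1$,
\[
\sum_{n_1^\ell+\dots+n_t^\ell=N}\left(\prod_{i=1}^t\rev{\Lambda}(n_i)-\prod_{i=1}^tw(n_i)\right)\ll\frac{N^{t/\ell-1}}{(\log N)^A}.
\]
\end{enumerate}
\end{theorem}

\subsection{Outline of paper}
Most of the work is in Section~\ref{presect}, where we approximate the primes by a short Ramanujan expansion in a sense that survives reversal. In Section~\ref{mainsect} we show that reversal destroys all but finitely many terms of this expansion, which gives Theorem~\ref{mainthm}. The applications are proved in Section~\ref{appsect}, and Section~\ref{discsect} describes what remains open.

We write $e(x)=\exp(2\pi ix)$, $\|x\|$ for the distance from $x$ to $\Z$, $\tau$ for the divisor function, and $c_q(n)=\sum_{a\bmod q,\,(a,q)=1}e(an/q)$ for Ramanujan's sum. The functions $\mu$, $\Lambda$, $\Lambda'$, $\rev{\Lambda}$ and $w$ vanish for $n\leq0$. A function is \emph{$1$-bounded} if its absolute value is at most $1$. Implied constants may depend on $b$, $s$ and $A$.

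\section{A precursor to Theorem~\ref{mainthm}}\label{presect}
Fix $s\geq2$, let $L$ be large, and put $X=b^L$. If $0\leq n<X$ has digits $\varepsilon_j(n)$, define
\[
R(n):=\sum_{0\leq j<L}\varepsilon_j(n)b^{L-1-j}.
\]
Then $R$ is an involution of $[0,X)\cap\Z$, and $R(n)=\rev{n}$ when $n$ has exactly $L$ digits. The aim of this section is the following.

\begin{proposition}\label{preprop}
Fix $B\geq1$. Let $Q=L^B$ and
\[
\Lambda_Q(n):=\sum_{q\leq Q}\frac{\mu(q)}{\varphi(q)}c_q(n).
\]
Then $f=\Lambda'-\Lambda_Q$ satisfies $\|f\|_{U^s[X]}+\|f\circ R\|_{U^s[X]}\ll_BL^2Q^{-1/2^{s+1}}$.
\end{proposition}

Our one deep input is the next bound, which rests on the inverse theorem of Leng, Sah and Sawhney~\cite{LSS}.

\begin{lemma}[{Leng~\cite{Leng}; see~\cite[Proposition~4.1]{MTW} for this form}]\label{lenglem}
For all $t\geq2$ and $A>0$, we have $\|\mu\|_{U^t[M]}\ll_{t,A}(\log M)^{-A}$.
\end{lemma}

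\subsection{Some standard inequalities}
We use the following facts; see~\cite[Appendix~B]{GTlin}. The Gowers norms satisfy the triangle inequality and the Gowers--Cauchy--Schwarz inequality
\begin{equation}\label{gcs}
\Big|\E_{x,h}\prod_\omega f_\omega(x+\omega\cdot h)\Big|\leq\prod_\omega\|f_\omega\|_{U^s(G)},
\end{equation}
which also holds on $\Z^d$ with sums in place of averages. Moreover,
\begin{equation}\label{trivial}
|\E f|\leq\|f\|_{U^s(G)}\leq\big(\E|f|^{2^s}\big)^{1/2^s}.
\end{equation}
If $P\geq2N$, then a cube $(x+\omega\cdot h)_\omega$ in $\Z/P\Z$ with vertices in $[0,N)$ is also a cube in $\Z$. So for $2N\leq P\ll N$ we have $\|f\|_{U^s[N]}\asymp\|f\one_{[0,N)}\|_{U^s(\Z/P\Z)}$. Multiplication by a polynomial phase of degree less than $s$ preserves the $U^s[N]$ norm. By Fourier expansion, restricting $f$ to an interval therefore costs a factor $O(\log N)$, and restricting it to a residue class costs nothing.

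Given independent random variables $y_1,\dots,y_r$, the box norm of $g(y_1,\dots,y_r)$ is defined by
\[
\|g\|_\square^{2^r}:=\E\prod_{\omega\in\{0,1\}^r}\cC^{|\omega|}g(y_1^{\omega_1},\dots,y_r^{\omega_r}),
\]
where $y_j^0,y_j^1$ are independent copies of $y_j$. It satisfies the triangle inequality. If $F_j$ does not depend on $y_j$, then
\begin{equation}\label{boxineq}
|\E\,gF_1\cdots F_r|\leq\|g\|_\square\prod_{j=1}^r\big(\E|F_j|^{2^r}\big)^{1/2^r}.
\end{equation}

\subsection{An inverse theorem in terms of digits}
Consider a partition of the digit positions into intervals $I_i=[a_i,a_{i+1})$, where $0=a_1<\dots<a_{d+1}=L$. Put
\[
B_i:=b^{a_{i+1}-a_i},\qquad\cX:=\Z^d\cap\prod_{i=1}^d[0,B_i),\qquad\pi(x):=\sum_{i=1}^dx_ib^{a_i}\quad(x\in\Z^d).
\]
The homomorphism $\pi$ maps $\cX$ bijectively onto $[0,X)\cap\Z$, and we denote its inverse there by $n\mapsto x(n)$. Thus $x_i(n)$ is the number formed by the digits of $n$ in $I_i$. Since $\pi(x)$ and $x_1,\dots,x_{i-1}$ determine $x_i$ modulo $B_i$, for all integers $n$ and $C\geq1$ we have
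\begin{equation}\label{fibre}
\#\{x\in\Z^d:\pi(x)=n,\ |x_i|\leq CB_i\text{ for all }i\}\leq(2C+1)^d.
\end{equation}
The \emph{mirror partition} is the image of the given one under $j\mapsto L-1-j$.

\begin{lemma}\label{liftlem}
Let $G=\prod_i\Z/2B_i\Z$. Given $f$ on $[0,X)$, let $\tilde f$ equal $f\circ\pi$ on $\cX$ and $0$ elsewhere. Then $\|f\|_{U^s[X]}\leq e^{O(d)}\|\tilde f\|_{U^s(G)}$.
\end{lemma}
\begin{proof}
A cube $(n_\omega)$ in $[0,X)$ can be written uniquely as
\[
x(n_\omega)=x+\omega\cdot h+v_\omega,\qquad x,h_1,\dots,h_s\in\Z^d,
\]
with $v_\omega=0$ for $|\omega|\leq1$. Here $\pi(v_\omega)=0$, and the $i$-th coordinate of $v_\omega$ is at most $(s+1)B_i$ in absolute value. Conversely, any such configuration in $\cX$ projects to a cube. By~\eqref{fibre} there are $e^{O(d)}$ choices of $(v_\omega)$. Applying~\eqref{gcs} for each choice gives
\[
X^{s+1}\|f\|_{U^s[X]}^{2^s}\leq e^{O(d)}\|\tilde f\|_{U^s(\Z^d)}^{2^s}=e^{O(d)}|G|^{s+1}\|\tilde f\|_{U^s(G)}^{2^s},
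\]
and $|G|=2^dX$.
\end{proof}

For $K\geq s$, let $\cT$ be the family of subsets of $\{1,\dots,K\}$ of size $s-1$. The point of the next lemma is that this size does not grow with $K$.

\begin{lemma}\label{invlem}
There is $C=C(s,K)\geq1$ with the following property. If $G=G_1\times\dots\times G_K$ is a finite abelian group and $f$ is $1$-bounded on $G$, then
\[
\Big|\E f\prod_{T\in\cT}F_T\Big|\geq\|f\|_{U^s(G)}^C
\]
for some $1$-bounded functions $F_T$, each depending only on the coordinates in $T$.
\end{lemma}
\begin{proof}
Let $\cD_0$ be the set of $1$-bounded functions on $G$, and let $\cD_{k+1}$ consist of the functions
\[
x\longmapsto\E_{h\in G^s}\prod_{\omega\neq0}g_\omega(x+\omega\cdot h),\qquad g_\omega\in\cD_k.
\]
We first claim that there are constants $C_k=C_k(s)$ such that every $1$-bounded $f$ has $|\E fg|\geq\|f\|_{U^s}^{C_k}$ for some $g\in\cD_k$. For $k=0$ this holds because $\E|f|\geq\|f\|_{U^s}^{2^s}$. Assume the claim for $k$, and consider
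\[
\mathcal A:=\E_{x,h}f(x)\prod_{\omega\neq0}g_\omega(x+\omega\cdot h)
\]
with all $g_\omega$ $1$-bounded. Fix $\omega\neq0$. Changing variables, we can write $\mathcal A=\E g_\omega\Phi$, where $\Phi$ is $1$-bounded and does not involve $g_\omega$. If $g_\omega$ is replaced by $\overline\Phi$, the average becomes $\E|\Phi|^2\geq|\mathcal A|^2$. Hence $\|\Phi\|_{U^s}\geq|\mathcal A|^2$ by~\eqref{gcs}. Applying the inductive hypothesis to $\Phi$, we can replace $g_\omega$ by a member of $\cD_k$ so that the new average has modulus at least $|\mathcal A|^{2C_k}$. Start from $g_\omega=\cC^{|\omega|}f$, for which $\mathcal A=\|f\|_{U^s}^{2^s}$, and do this for each $\omega\neq0$ in turn. This proves the claim for $k+1$.

Now let $\mathcal F$ be the convex hull of the products $\prod_TF_T$ in the statement. It is closed under multiplication. For $S\subseteq\{1,\dots,K\}$, let $x_S$ be $x$ with the coordinates outside $S$ set to zero. We claim that if $g\in\cD_k$, $y\in G$ and $|S|\leq s-1+k$, then $x\mapsto g(y+x_S)$ lies in $\mathcal F$. This is clear if $|S|\leq s-1$. Otherwise $k\geq1$, and we can pick distinct $j_1,\dots,j_s\in S$. Substituting $h_l-x_{\{j_l\}}$ for $h_l$ in the definition of $g$ gives
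\[
g(y+x_S)=\E_h\prod_{\omega\neq0}g_\omega\big(y+\omega\cdot h+x_{S\setminus\{j_l:\,\omega_l=1\}}\big).
\]
Every factor involves a proper subset of $S$, so the claim follows by induction on $k$. In particular $\cD_K\subseteq\mathcal F$, and the lemma holds with $C=C_K$.
\end{proof}

For the rest of this section, set
\begin{equation}\label{params}
\epsilon:=\frac{1}{s2^{s+2}},\qquad V:=X^\epsilon,\qquad K:=\frac{2s}{\epsilon}.
\end{equation}
We need a colouring of the digit positions in which each colour is sparse near both ends, at every scale. Cut $[0,L)$ at the points $2^r$ and $L-2^r$, for all $r\geq0$ with $2^r\leq L/2$. Divide each resulting piece into $K$ intervals whose lengths differ by at most one, give them the colours $1,\dots,K$, and discard empty intervals. This is a partition with $d=O(\log L)$, so that $e^{O(d)}=L^{O(1)}$. The pieces meeting $[0,j)\cup[L-j,L)$ have total length at most $4j$. Hence, for each colour $c$ and each $j\geq1$,
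\begin{equation}\label{sparse}
\sum_{\substack{I_i\text{ has colour }c\\I_i\not\subseteq[j,L-j)}}|I_i|\leq\frac{4j}{K}+O(\log L),\qquad
\sum_{I_i\text{ has colour }c}|I_i|\leq\frac LK+O(\log L).
\end{equation}
For $T\in\cT$, we write $i\in T$ to mean that the colour of $I_i$ belongs to $T$.

\begin{definition}
A \emph{digital product} is a function $F=\prod_{T\in\cT}F_T$ on $[0,X)$, where each $F_T(n)$ is $1$-bounded and depends only on $(x_i(n))_{i\in T}$. We put
\[
\eta(f):=\sup_F\frac1X\Big|\sum_{0\leq n<X}f(n)F(n)\Big|,
\]
the supremum being over all digital products.
\end{definition}

\begin{lemma}\label{digitinv}
Suppose that $f(0)=0$ and $|f(n)|\leq\tau(n)\log X$ for $1\leq n<X$. With $C$ as in Lemma~\ref{invlem}, we have for all $Y\geq1$
\[
\|f\|_{U^s[X]}+\|f\circ R\|_{U^s[X]}\ll L^{O(1)}\big(Y\eta(f)^{1/C}+Y^{-1}\big).
\]
\end{lemma}
\begin{proof}
Suppose first that $f$ is $1$-bounded. Apply Lemma~\ref{liftlem}, group the factors of $G$ by colour, and apply Lemma~\ref{invlem}. This gives $\|f\|_{U^s[X]}\ll L^{O(1)}\eta(f)^{1/C}$. The same bound holds for $f\circ R$, since composition with $R$ turns a digital product for the mirror colouring into one for the original colouring.

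In general, write $f=f_1+f_2$ with $f_1=f\one_{|f|\leq Y}$. Each fixed moment of $|f|$ over $[0,X)$ is $\ll L^{O(1)}$. Thus $\E|f_2|\ll L^{O(1)}Y^{-2C}$ and $\E|f_2|^{2^s}\ll L^{O(1)}Y^{-2^s}$. We bound the contribution of $f_2$ by~\eqref{trivial}, and apply the first case to $f_1/Y$, using $\eta(f_1)\leq\eta(f)+\E|f_2|$.
\end{proof}

\subsection{Sharp cutoffs and concatenation}
We shall have to remove $O(\log L)$ sharp cutoffs, so each removal may cost only a constant factor. The following version of M.~Riesz's $L^4$ inequality allows this.

\begin{lemma}\label{rieszlem}
Let $f$ be finitely supported on $\Z$, let $\theta\in\R$, and let $\mathfrak a\subseteq\R/\Z$ be an arc. Then $\|f(m)\one_{\mathfrak a}(\theta m)\|_{U^2(\Z)}\ll\|f\|_{U^2(\Z)}$, with an absolute implied constant.
\end{lemma}
\begin{proof}
We may assume that $\mathfrak a$ has length at most $1/8$. Let $\phi$ be a translate of a fixed smooth function, equal to $1$ on $\mathfrak a$ and supported on an arc $\mathfrak a'$ of length $1/4$. By Fourier expansion, multiplication by $\phi(\theta m)$ is bounded on $U^2(\Z)$. So we may assume that $f$ is supported where $\theta m\in\mathfrak a'$.

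Cut $\mathfrak a'$ into two arcs, and write $f=f_1+f_2$ accordingly. A sum of two points in the support of $f_1$ never equals a sum of two points in the support of $f_2$. Therefore
\[
\int_0^1\hat f_1^{\,2}\,\overline{(\hat f-\hat f_1)}^{\,2}=0.
\]
H\"older's inequality now gives $\|\hat f_1\|_4^4\leq2\|\hat f_1\|_4^3\|\hat f\|_4+\|\hat f_1\|_4^2\|\hat f\|_4^2$. Since $\|\hat f\|_4=\|f\|_{U^2(\Z)}$, we get $\|f_1\|_{U^2(\Z)}\leq3\|f\|_{U^2(\Z)}$, and likewise for $f_2$. Two such cuts isolate $\mathfrak a$.
\end{proof}

For a probability measure $\nu$ on a finite abelian group $G$, let $\tilde\nu$ be the law of the difference of two independent samples from $\nu$. For $r\geq1$, define
\[
[f]_{\nu_1,\dots,\nu_r}:=\E_{x\in G}\,\E_{k_1\sim\tilde\nu_1,\dots,k_r\sim\tilde\nu_r}\Delta_kf(x).
\]
This is the average over $x$ of $\|f(x+y_1+\dots+y_r)\|_\square^{2^r}$ with $y_j\sim\nu_j$, so it is non-negative. The next lemma is essentially contained in~\cite{Kuca,KKL}. We include their argument to obtain the exact form required.

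\begin{lemma}\label{concatlem}
Let $u$ be uniform on a finite set, and let $\nu_1^u,\dots,\nu_J^u$ be probability measures on $G$. Suppose that $Z\geq2$ and
\[
\sum_{k\in G}\big(\E_u\tilde\nu_j^u(k)\big)^2\leq\frac{Z}{|G|}\qquad(1\leq j\leq J).
\]
If $f$ is $1$-bounded and $\E_u[f]_{\nu_1^u,\dots,\nu_J^u}\geq\delta>0$, then $\|f\|_{U^t(G)}\geq(\delta/Z)^{O_J(1)}$ for some $2\leq t\ll_J1$.
\end{lemma}
\begin{proof}
We first show that for any measures $\nu^u$ and any lists $\sigma^u$ of $r\geq0$ measures,
\begin{equation}\label{dup}
\big(\E_u[f]_{\nu^u,\sigma^u}\big)^{2^{2r+1}}\leq\E_{u,u'}[f]_{\nu^u*\nu^{u'},\sigma^u,\sigma^{u'}}.
\end{equation}
Let $\Delta_k^*$ denote $\Delta_k$ without its factor $\omega=0$. The average on the left is
\[
\E_xf(x)\,\E_{u,h,k}\,\Delta_k^*f(x)\overline{\Delta_kf(x+h)},
\]
where $h\sim\tilde\nu^u$ and $k_j\sim\tilde\sigma_j^u$. By Cauchy--Schwarz in $x$, its square is at most
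\[
\E\,\Delta_k^*f(x)\,\overline{\Delta_kf(x+h)}\ \overline{\Delta_{k'}^*f(x)}\,\Delta_{k'}f(x+h'),
\]
where $(u',h',k')$ is an independent copy of $(u,h,k)$. Write $k_j=z_j-y_j$ and $k_j'=z_j'-y_j'$, with $y_j,z_j\sim\sigma_j^u$ and $y_j',z_j'\sim\sigma_j^{u'}$, and translate $x$ by $\sum_j(y_j+y_j')$. Each factor with $\omega\neq0$ is then independent of at least one of the $2r$ variables $y_j,y_j'$. The two remaining factors have product $g(x+\sum_j(y_j+y_j'))$, where $g=\overline{f(\cdot+h)}f(\cdot+h')$. By~\eqref{boxineq} and Jensen's inequality, the left side of~\eqref{dup} is at most $\E[g]_{\sigma^u,\sigma^{u'}}$. This equals the right side, because $h-h'$ has the law of the difference of two samples from $\nu^u*\nu^{u'}$. (If $r=0$, the Cauchy--Schwarz step alone suffices.)

We now iterate. At each stage we have independent indices $u_1,u_2,\dots$ and a list of measures, each of which is either \emph{pure}, of the form $\nu_j^{u_a}$, or \emph{mixed}, of the form $\nu_j^{u_a}*\nu_j^{u_c}$ with $a\neq c$. Choose a pure measure, with index $u_a$ say. Fix the other indices, and fix the differences $k$ belonging to those measures which do not involve $u_a$. Apply~\eqref{dup} to $\Delta_kf$, and average using Jensen's inequality. The chosen measure becomes mixed, and every other measure involving $u_a$ acquires a copy with a new index in place of $u_a$. So an index carrying $m$ pure measures is replaced by two indices carrying $m-1$ each. After $2^J-1$ steps we have a list of $r=O_J(1)$ mixed measures, along which the average of $[f]$ is at least $\delta_1=\delta^{O_J(1)}$.

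If $\sigma=\nu_j^{u_a}*\nu_j^{u_c}$, then
\[
\max_k\tilde\sigma(k)=\tilde\sigma(0)=\sum_k\tilde\nu_j^{u_a}(k)\tilde\nu_j^{u_c}(k),
\]
which has mean at most $Z/|G|$. By Markov's inequality, we can fix the indices so that $[f]\geq\delta_1/2$ and all $r$ of these maxima are at most $2rZ/(\delta_1|G|)$. Then
\[
\frac{\delta_1}{2}\leq\Big(\frac{2rZ}{\delta_1}\Big)^r\E_{k\in G^r}|\E_x\Delta_kf(x)|\leq\Big(\frac{2rZ}{\delta_1}\Big)^r\|f\|_{U^{r+1}(G)}^{2^r}.\qedhere
\]
\end{proof}

\subsection{The Type II sum}
Let $U$ be a power of two with $V\leq U\leq2X/V$, and put $M=\lceil2X/U\rceil\geq V$. In this subsection $u$ is a uniformly random integer in $(U/2,U]$, so that $M/3\leq X/u\leq M$.

For $T\in\cT$, let $H_T^u$ be a largest set of integers $h\in[0,X/u)$ on which $(x_i(uh))_{i\in T}$ is constant. By the pigeonhole principle,
\begin{equation}\label{Hsize}
|H_T^u|\geq\frac M3\prod_{i\in T}B_i^{-1}.
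\end{equation}
Let $\nu_T^u$ be the uniform measure on $H_T^u$. Each of these measures may be very sparse, but their differences spread out when $u$ is averaged. This is where~\eqref{sparse} is used.

\begin{lemma}\label{spreadlem}
For each $T\in\cT$, we have $\sum_{|k|<M}\big(\E_u\tilde\nu_T^u(k)\big)^2\ll L^{O(1)}/M$.
\end{lemma}
\begin{proof}
We have $\tilde\nu_T^u(k)\leq1/|H_T^u|$, and $\tilde\nu_T^u(k)=0$ unless $\|ukb^{-a_{i+1}}\|\leq1/B_i$ for all $i\in T$. With $P=\lceil B_i/4\rceil$,
\[
\one_{\|y\|\leq1/B_i}\leq2\Big|\frac1P\sum_{0\leq l<P}e(ly)\Big|^2,
\]
and the right side has Fourier coefficients in $[0,8/B_i]$, supported on $(-B_i,B_i)$. Together with~\eqref{Hsize}, this gives
\[
\E_u\tilde\nu_T^u(k)\leq\frac{3\cdot8^d}{M}\,\E_u\sum_\kappa\lambda_\kappa e(uk\xi_\kappa),\qquad\xi_\kappa:=\sum_{i\in T}\frac{\kappa_i}{b^{a_{i+1}}},
\]
where $\kappa=(\kappa_i)_{i\in T}$ runs over integer vectors with $|\kappa_i|<B_i$, and $0\leq\lambda_\kappa\leq1$. Square this, and sum over $k\in\Z$ with the weight $3\sin^2(\pi k/2M)/(\pi k/2M)^2$. The weight is at least $1$ for $|k|\leq M$, and its Fourier transform is $O(M)$ and supported in $[-1/M,1/M]$. By Poisson summation, it suffices to prove that
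\begin{equation}\label{freqgoal}
\sum_{\kappa,\kappa'}\PP_{u,u'}\big(\|u\xi_\kappa+u'\xi_{\kappa'}\|\leq1/M\big)\ll L^{O(1)}.
\end{equation}

Define the height of a real number by $\hgt(\xi):=\min_{q\geq1}\max(q,X\|q\xi\|)$. For all real $\xi$ and $\beta$,
\begin{equation}\label{probbound}
\PP_u\big(\|u\xi+\beta\|\leq1/M\big)\ll\frac1{\min(\hgt(\xi),V)}.
\end{equation}
Indeed, on subtracting one solution $u$ from all the others, we obtain distinct points of the lattice $\{(v/U,M(v\xi-a)):v,a\in\Z\}$ in $[-2,2]^2$. This lattice has covolume $M/U$, and its non-zero vectors have length at least $\min(M,\hgt(\xi)/U)$. It therefore has $O(1+U/\hgt(\xi)+U/M)$ points in that square, and~\eqref{probbound} follows since $U,M\geq V$.

Apply~\eqref{probbound} in each of $u$ and $u'$, and take the geometric mean. The left side of~\eqref{freqgoal} is then
\begin{equation}\label{heightsum}
\ll\Big(\sum_\kappa\min(\hgt(\xi_\kappa),V)^{-1/2}\Big)^2.
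\end{equation}
By~\eqref{params} and~\eqref{sparse}, the total number of $\kappa$ is $\ll L^{O(1)}X^{s/K}=L^{O(1)}V^{1/2}$. So after a dyadic decomposition of~\eqref{heightsum}, it is enough to show that
\begin{equation}\label{heightcount}
\#\{\kappa:\hgt(\xi_\kappa)\leq Y\}\ll L^{O(1)}Y^{1/2}\qquad(2\leq Y\leq2V).
\end{equation}

Choose $j$ with $b^{j-1}<Y^2\leq b^j$. Write $\xi_\kappa=\xi'+\xi''$, where $\xi''$ collects the terms with $I_i\subseteq[j,L-j)$. By~\eqref{sparse}, the coordinates of $\kappa$ occurring in $\xi'$ can be chosen in $\ll L^{O(1)}Y^{8s/K}\leq L^{O(1)}Y^{1/2}$ ways. Fix them. The number $\xi''$ is an integer multiple of $b^{j-L}$, and
\[
|\xi''|\leq\sum_{a_i\geq j}\big(b^{-a_i}-b^{-a_{i+1}}\big)<b^{-j}\leq Y^{-2}.
\]
If $\hgt(\xi_\kappa)\leq Y$, then $|\xi_\kappa-a/q|\leq Y/X\leq Y^{-2}$ for some fraction with $q\leq Y$. This fraction lies within $2Y^{-2}$ of $\xi'$. Distinct fractions of this kind are at least $Y^{-2}$ apart, so there are $O(1)$ choices for it. Each choice leaves $O(1)$ values of $\xi''$, because $Y/X\leq b^{j-L}$. Finally, each value of $\xi''$ arises from at most $2^d$ choices of the remaining $\kappa_i$, since these are determined modulo $B_i$ one after another, starting from the largest $i$. This proves~\eqref{heightcount}.
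\end{proof}

\begin{lemma}\label{type2lem}
For a digital product $F$, let $\Sigma(u):=\sum_{V<m<X/u}\mu(m)F(um)$. Then, for every $A>0$, we have $\E_u|\Sigma(u)|\ll ML^{-A}$, uniformly in $F$ and $U$.
\end{lemma}
\begin{proof}
Let $J=|\cT|$ and $g=\mu\one_{[0,M)}$. Fix $u$ for the moment, and put $g_u=\mu\one_{(V,X/u)}$. Define $\phi$ on $\Z^d$ by $\phi(x(um))=g_u(m)$ for $0\leq m<X/u$, and $\phi=0$ elsewhere. View $F_T$ as a function of the coordinates $(x_i)_{i\in T}$, extended by zero to all integer values of them. Take independent $h_T\sim\nu_T^u$, and let $y=\sum_Tx(uh_T)$. Then
\[
\Sigma(u)=\sum_{x\in\Z^d}\E_{(h_T)}\,\phi(x+y)\prod_{T\in\cT}F_T(x+y).
\]
There are no carries in $\Z^d$. So, by the definition of $H_T^u$, the factor $F_T(x+y)$ does not depend on $h_T$.

A vector $x$ contributes only if $|x_i|\leq JB_i$ for all $i$, and $\pi(x)$ is a multiple of $u$ with $|\pi(x)|\leq JX$. By~\eqref{fibre} there are $\ll L^{O(1)}M$ such vectors. Hence~\eqref{boxineq} and H\"older's inequality give
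\begin{equation}\label{afterbox}
\Big|\frac{\Sigma(u)}{M}\Big|^{2^J}\ll\frac{L^{O(1)}}{M}\,\E\sum_{x\in\Z^d}\Delta_z\phi(x),\qquad z_T:=x(uh_T^1)-x(uh_T^0),
\end{equation}
where all $h_T^0,h_T^1\sim\nu_T^u$ are independent.

Put $k_T=h_T^1-h_T^0$, so that $\pi(z_T)=uk_T$. The term $\Delta_z\phi(x)$ vanishes unless $x=x(um)$ for some $m$ and $x+\omega\cdot z\in\cX$ for every $\omega$. In that case it equals $\Delta_kg_u(m)$. For fixed $z$, the condition says that each $x_i(um)$ lies in a certain interval, or equivalently that $umb^{-a_{i+1}}$ lies in a certain arc modulo $1$. Also, $\Delta_kg_u$ is the restriction of $\Delta_kg$ to an interval, which is an arc condition on $m/2M$. Using~\eqref{trivial}, and then Lemma~\ref{rieszlem} a total of $d+1$ times, we get
\[
\Big|\sum_x\Delta_z\phi(x)\Big|\ll L^{O(1)}M\|\Delta_kg\|_{U^2[M]}.
\]

Now regard $g$ and the measures $\nu_T^u$ as living on $G=\Z/2M\Z$. This does not change $\Delta_kg$, since every $|k_T|<M$. Let $\upsilon$ be the uniform measure on $G$. Raising~\eqref{afterbox} to the fourth power and averaging over $u$, we obtain
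\[
\Big(\frac{\E_u|\Sigma(u)|}{M}\Big)^{2^{J+2}}\ll L^{O(1)}\,\E_u\E_k\|\Delta_kg\|_{U^2(G)}^4=L^{O(1)}\,\E_u[g]_{(\nu_T^u)_{T\in\cT},\upsilon,\upsilon}.
\]
By Lemma~\ref{spreadlem}, we may apply Lemma~\ref{concatlem} with $Z=L^{O(1)}$. It follows that
\[
\E_u|\Sigma(u)|\ll L^{O(1)}M\|\mu\|_{U^t[M]}^c
\]
for some $t$ and $c>0$ depending only on $s$. Since $\log M\asymp L$, Lemma~\ref{lenglem} finishes the proof.
\end{proof}

\subsection{The Type I sum}
The Type I terms will be expanded in Ramanujan sums, and the next lemma disposes of the large moduli.

\begin{lemma}\label{taillem}
Let $Q\geq1$, $y\geq0$ and $|\gamma_q|\leq1/q$, and put $f(n)=\one_{n>y}\sum_{Q<q\leq V^2}\gamma_qc_q(n)$. Then
\[
\|f\|_{U^s[X]}^{2^s}+\|f\circ R\|_{U^s[X]}^{2^s}\ll Q^{-1/2}+X^{-1/(4s)}.
\]
\end{lemma}
\begin{proof}
In this proof only, we use a partition into $d=s$ intervals whose lengths differ by at most one, so that $B_i\asymp X^{1/s}$. Let $\|f\|_\square$ be the box norm of $f\circ\pi$ with respect to the uniform measure on $\cX$.

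For any function $\Phi$ on $G$ and any subgroup $H$, we have $|\E\Phi|^2\leq\E_x|\E_{h\in H}\Phi(x+h)|^2$. So in the definition of $\|\tilde f\|_{U^s(G)}$, restricting each $h_i$ in turn to the $i$-th factor of $G$ can only increase the average. By Lemma~\ref{liftlem}, $\|f\|_{U^s[X]}\ll\|f\|_\square$. The same bound holds for $f\circ R$, whose box norm for the mirror partition equals $\|f\|_\square$.

The condition $\pi(x)>y$ defines a disjoint union of at most $s$ product sets in $\cX$, and restriction to a product set does not increase the box norm. We may thus drop the factor $\one_{n>y}$. Expanding the Ramanujan sums gives
\[
\|f\|_\square^{2^s}\leq\sum_{(\alpha_\omega)}\prod_\omega\frac1{q_\omega}\ \prod_{i=1}^s\prod_{l\in\{0,1\}}\Big|\E_{0\leq x<B_i}\,e\Big(xb^{a_i}\sum_{\omega:\,\omega_i=l}\alpha_\omega\Big)\Big|,
\]
where each $\alpha_\omega\in\mathbb{Q}/\Z$ has denominator $q_\omega\in(Q,V^2]$. Consider the conditions
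\begin{equation}\label{faces}
b^{a_i}\sum_{\omega:\,\omega_i=l}\alpha_\omega\equiv0\pmod1\qquad(1\leq i\leq s,\ l\in\{0,1\}).
\end{equation}
If one of them fails, the corresponding average is $\ll V^{2^s}X^{-1/s}$. These terms contribute $\ll V^{3\cdot2^s}X^{-1/s}=X^{-1/(4s)}$ in total.

The other terms contribute at most $Q^{-1/2}\sum q_0^{1/2}\prod_\omega q_\omega^{-1}$, where we now sum over all solutions of~\eqref{faces} in $\mathbb{Q}/\Z$. This sum is an Euler product. In its factor at $p$, consider the solutions whose largest denominator is $p^k$, with $k\geq1$. There are at most $(k+1)^{2^s}$ possible tuples of denominators; fix one. Since $a_1=0$, we have $\sum_\omega\alpha_\omega\equiv0$. An entry with denominator $p^k$ is thus determined by the others, and the tuple contributes at most $p^{-k/2}$.

If $p\nmid b$ we can do better. The denominator $p^k$ must occur at two distinct vertices $\omega$ and $\omega'$. Choose $i$ with $\omega_i\neq\omega_i'$. The two conditions~\eqref{faces} for this $i$ determine both $\alpha_\omega$ and $\alpha_{\omega'}$ from the other entries, so the contribution is at most $p^{-3k/2}$. The Euler product is therefore $O(1)$.
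\end{proof}

\subsection{The proof of Proposition~\ref{preprop}}
\begin{proof}[Proof of Proposition~\ref{preprop}]
Vaughan's identity~\cite[\S13.4]{IK} gives $\Lambda=\Lambda\one_{[1,V]}+\Lambda^\sharp+\Lambda^\flat$ on the positive integers, where
\begin{align*}
\Lambda^\sharp(n)&=\sum_{\substack{m\mid n\\m\leq V}}\mu(m)\log\frac nm-\sum_{\substack{lm\mid n\\l,m\leq V}}\Lambda(l)\mu(m),\\
\Lambda^\flat(n)&=\sum_{\substack{um=n\\u,m>V}}\mu(m)\sum_{\substack{l\mid u\\l>V}}\Lambda(l).
\end{align*}
By~\eqref{trivial}, the term $\Lambda\one_{[1,V]}$, the difference $\Lambda-\Lambda'$ and the point $n=0$ contribute a negative power of $X$ to either norm.

The innermost sum in $\Lambda^\flat$ lies in $[0,\log X]$. Splitting $u$ into dyadic ranges and using Lemma~\ref{type2lem}, we find that $\eta(\Lambda^\flat)\ll L^{-A}$ for every $A$. Lemma~\ref{digitinv}, with $Y$ a large power of $L$, then shows that $\Lambda^\flat$ and $\Lambda^\flat\circ R$ have $U^s[X]$ norm $O(L^{-A})$ for every $A$.

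Next, the identity $\one_{m\mid n}=m^{-1}\sum_{q\mid m}c_q(n)$ gives
\[
\Lambda^\sharp(n)=\sum_{q\leq V^2}(\gamma_q\log n+\gamma_q')c_q(n),
\]
where
\[
\gamma_q=\sum_{\substack{m\leq V\\q\mid m}}\frac{\mu(m)}m,\qquad
\gamma_q'=-\sum_{\substack{m\leq V\\q\mid m}}\frac{\mu(m)\log m}m-\sum_{l\leq V}\frac{\Lambda(l)}l\gamma_{q/(q,l)}.
\]
The last sum is at most $\sum_{v\leq V^2,\,q\mid v}(\log v)/v$ in absolute value. So $\gamma_q\ll L/q$ and $\gamma_q'\ll L^2/q$. Writing $\log n=\int_1^X\one_{n>y}\,\mathrm{d}y/y$, we see from Lemma~\ref{taillem} that the terms with $q>Q$ contribute $\ll_BL^2Q^{-1/2^{s+1}}$.

For $q\leq Q$ we use the standard consequences of the prime number theorem
\[
\sum_{\substack{m\leq V/q\\(m,q)=1}}\frac{\mu(m)}m\ll_BL^{-A},\qquad
\sum_{\substack{m\leq V/q\\(m,q)=1}}\frac{\mu(m)\log m}m=-\frac q{\varphi(q)}+O_B(L^{-A}).
\]
They give $\gamma_q\ll_BL^{-A}$ and $\gamma_q'=\mu(q)/\varphi(q)+O_B(L^{-A})$ for every $A$. Hence the terms with $q\leq Q$ sum to $\Lambda_Q(n)+O_B(L^{-A})$, and the proposition follows.
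\end{proof}

\section{Proof of Theorem~\ref{mainthm}}\label{mainsect}
\subsection{Reversed additive characters}
It remains to understand $\Lambda_Q\circ R$. Gowers uniformity of digital sequences was first proved by Konieczny~\cite{Kon}; see also~\cite{FK}. We need a bound which is uniform in the denominator of the phase, and we obtain it by switching between two carry patterns.

\begin{lemma}\label{charlem}
Suppose that $(a,q)=1$ and that $q$ has a prime factor not dividing $W$. Then, for some $c=c(b,s)>0$,
\[
\|e(aR(n)/q)\|_{U^s[X]}\ll\exp(-cL/\log q).
\]
\end{lemma}
\begin{proof}
Let $\alpha=a/q$, and regard $f(n)=e(\alpha R(n))\one_{[0,X)}(n)$ as a function on $\Z/b^{L+1}\Z$. It is a product of $1$-bounded functions of the individual digits. We must bound $\E\Delta_hf(x)$, where all digits of $x,h_1,\dots,h_s$ are independent and uniform.

For $s\leq j\leq L-s-2$, consider the window of positions $[j-s,j+s+2)$. Call it \emph{special} if the digits of each $h_i$ in this window form the number $b^s$, and those of $x$ form the number $b^sz$ with
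\[
z\in\{b^s-s,\ b^{s+1}-s\}.
\]
This event has a positive probability depending only on $b$ and $s$. In the addition $x+\omega\cdot h$, the carry entering the window is at most $s<b^s$. So in a special window the top $s+2$ digits of the sum form the number $z+|\omega|$, and no carry leaves the window. In particular, no other digit of the sum depends on the choice of $z$. Thus $\Delta_hf(x)$ depends on this choice only through the factor
\[
e\Big(\alpha\sum_{l=0}^s(-1)^l\binom slR\big((z+l)b^j\big)\Big)=e\Big(\alpha\sum_{l=1}^s(-1)^l\binom{s-1}{l-1}D(z+l)\Big),
\]
where $D(y):=R(yb^j)-R((y-1)b^j)$. If $b^v$ is the largest power of $b$ dividing $y$, then
\[
D(y)=b^{L-1-j}\Big(b^{-v}-(b-1)\sum_{0\leq i<v}b^{-i}\Big).
\]
For $y=z+l$ with $l<s$, the value of $v$ is the same for both choices of $z$. For $l=s$ it is $s$ or $s+1$. The two possible factors therefore have ratio $e(\pm\theta_j)$, where
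\[
\theta_j:=\alpha(b^2-1)b^{L-s-2-j}.
\]

By our assumption on $q$, we always have $\|\theta_j\|\geq1/q$. Also, $\|b\theta\|=b\|\theta\|$ whenever $\|\theta\|<1/2b$. So among any $\lceil\log_bq\rceil+1$ consecutive values of $j$, one has $\|\theta_j\|\geq1/2b$. We can thus select at least $c_1L/\log q-O(1)$ disjoint windows with this property, for some $c_1>0$.

Condition on which selected windows are special, and on all the digits apart from the choices of $z$ in those windows. These choices remain independent and uniform, and averaging over each of them gives a factor of modulus $|\cos\pi\theta_j|\leq\cos(\pi/2b)$. The selected windows are special independently of one another. Hence
\[
|\E\Delta_hf(x)|\leq(1-c_2)^{c_1L/\log q-O(1)}
\]
for some $c_2=c_2(b,s)>0$, as required.
\end{proof}

\subsection{Concluding the proof}
\begin{proof}[Proof of Theorem~\ref{mainthm}]
Let
\begin{equation}\label{modelexp}
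\Lambda^*(n):=\sum_{q\mid W}\frac{\mu(q)}{\varphi(q)}c_q(n)=\frac W{\varphi(W)}\one_{(n,W)=1}.
\end{equation}
A square-free $q\nmid W$ has a prime factor not dividing $W$. So, with $Q=L^B$, Lemma~\ref{charlem} gives
\[
\|(\Lambda_Q-\Lambda^*)\circ R\|_{U^s[X]}\ll Q\exp(-cL/\log Q).
\]
Taking $B$ large in Proposition~\ref{preprop}, we conclude that for every $A>0$,
\begin{equation}\label{fixedL}
\|(\Lambda'-\Lambda^*)\circ R\|_{U^s[X]}\ll L^{-A}.
\end{equation}

Suppose that $n$ has exactly $L$ digits and $(n,W)=1$. Then $R(n)$ also has $L$ digits, and $\rev{\Lambda}(n)=\Lambda'(R(n))$. Moreover, $R(n)\equiv b^{L-1}n\pmod{b^2-1}$, and $R(n)$ is congruent modulo $b$ to the leading digit of $n$. This shows that $w(n)=\Lambda^*(R(n))$. Therefore
\[
\rev{\Lambda}(n)-w(n)=(\Lambda'-\Lambda^*)(R(n))\,\one_{(n,W)=1}\qquad(b^{L-1}\leq n<b^L).
\]
Restricting~\eqref{fixedL} to the reduced classes modulo $W$ and to $[b^{L-1},\min(b^L,N))$ costs a factor $O(L)$. We sum the resulting bounds over the $O(\log N)$ lengths with $\sqrt N\leq b^L\leq bN$, and use~\eqref{trivial} for the remaining $n<\sqrt N$. Since $A$ is arbitrary, the theorem follows.
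\end{proof}

\section{Proof of the asymptotic formulae}\label{appsect}
The arguments in this section are standard; compare~\cite{GTlin,TT,MTW}. Implied constants may now depend on the fixed parameters of the statement being proved.

\subsection{Proof of Theorem~\ref{linthm}}
Choose an integer $N'\asymp N$ which exceeds $N$ and every value of $|\psi_i|$ on $[-N,N]^D$.

\begin{lemma}\label{vonlem}
Let $f_1,\dots,f_t$ be supported on $[1,N')$, with $f_i(n)\ll\tau(n)\log N$. For each $j$ and all $N^{-1/2}\leq\delta\leq1$,
\[
\sum_{n\in\Omega\cap\Z^D}\prod_{i=1}^tf_i(\psi_i(n))\ll N^D(\log N)^{O(1)}\big(\delta^{1/2}+\delta^{-D}\|f_j\|_{U^{t+1}[N']}\big).
\]
\end{lemma}
\begin{proof}
Tile $\R^D$ by cubes of side $\delta N$. Those meeting the boundary of $\Omega$ contain $O(\delta N^D)$ lattice points. By H\"older's inequality and the moments of $\tau$, these points account for the first term.

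Take a prime $P\in(4N',8N')$. The indicator of each of the $O(\delta^{-D})$ interior cubes has a Fourier expansion on $(\Z/P\Z)^D$ whose coefficients have absolute sum $O((\log N)^D)$. So it suffices to bound
\[
\E_{n\in(\Z/P\Z)^D}\,e(\xi\cdot n/P)\prod_if_i(\psi_i(n))
\]
for each $\xi\in\Z^D$. Write $\dot\psi_i$ for the linear part of $\psi_i$. For $i\neq j$, choose a bounded $v_i\in\Z^D$ with $\dot\psi_i(v_i)=0\neq\dot\psi_j(v_i)$. Also choose a bounded $v_j=v_{t+1}$ with $\dot\psi_j(v_j)\neq0$. Translate $n$ by $\sum_{l\leq t+1}y_lv_l$, with the $y_l$ independent and uniform modulo $P$. For $i\neq j$, the $i$-th factor does not depend on $y_i$, and the exponential splits into functions of one $y_l$ each. By~\eqref{boxineq} and H\"older's inequality, the average is $\ll(\log N)^{O(1)}\|f_j\|_{U^{t+1}(\Z/P\Z)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{linthm}]
Let $b^{L-1}<N'\leq b^L$ and $Q=L^B$, with $B$ large in terms of $A$ and the fixed parameters. For square-free $q$ we have $|c_q(n)|/\varphi(q)=1/\varphi(q/(q,n))$, so $\Lambda_Q(n)\ll\tau(n)\log Q$ for $n\geq1$. By Lemma~\ref{vonlem}, Proposition~\ref{preprop} and Theorem~\ref{mainthm}, we may replace each $\Lambda'$ by $\Lambda_Q\one_{(0,\infty)}$ and each $\rev{\Lambda}$ by $w$, one at a time, with an acceptable error.

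Expand $\Lambda_Q$, and expand $w$ using~\eqref{modelexp}. We obtain a sum over tuples $\mathbf q=(q_1,\dots,q_t)$ with $q_i\leq Q$ for $i\leq r$ and $q_i\mid W$ for $i>r$. Let $a(\mathbf q)$ be the mean value of the periodic function
\[
\prod_{i=1}^t\frac{\mu(q_i)}{\varphi(q_i)}c_{q_i}(\psi_i(n)).
\]
The set $\fB\cap[1,N']$ is a union of $O(\log N)$ intervals. So the points counted by $\cS$ are the lattice points of $(\log N)^{O(1)}$ disjoint convex sets, and the tuple $\mathbf q$ contributes $a(\mathbf q)\cS+O(N^{D-1}(\log N)^{O_B(1)})$.

The function $a(\mathbf q)$ is multiplicative and supported on tuples of square-free integers. For large $p$, the forms $\psi_i$ are uniform and pairwise independent modulo $p$. The factor of $a(\mathbf q)$ at $p$ then vanishes if $p$ divides exactly one $q_i$, and is $O(p^{-2})$ if $p$ divides at least two. Hence
\[
\sum_{\mathbf q}|a(\mathbf q)|\operatorname{lcm}(q_1,\dots,q_t)^{1/2}\ll1.
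\]
Removing the conditions $q_i\leq Q$ thus changes $\sum a(\mathbf q)$ by $O(Q^{-1/2})$. The completed sum is $\prod_p\beta_p$, because $1-c_p(m)/(p-1)=\frac p{p-1}\one_{p\nmid m}$.
\end{proof}

\subsection{Proof of Corollary~\ref{sumcor}}
\begin{proof}[Proof of Corollary~\ref{sumcor}]
Apply Theorem~\ref{linthm} with $r=0$ to the forms $n_1,\dots,n_{k-1}$ and $N-n_1-\dots-n_{k-1}$. For $p\mid W$, orthogonality gives $\beta_p=1+(-1/(p-1))^kc_p(N)$, which is the factor in $\fS_k(N)$. Note that $\fS_k(N)\gg1$ when $k\equiv N\pmod2$.

Given a large $N$, choose $j$ with $10\leq N/b^j<10b$. There is an integer $k\equiv N\pmod2$ with $1.2\leq N/(kb^j)\leq1.8$, and it satisfies $3\leq k\leq9b$. Summands in $[b^j,2b^j)$ then give $\cS_{0,k}(N)\gg N^{k-1}$, so $N$ is a sum of $k$ reversed primes.

For $b=10$, let $E=(1,2)\cup(3,4)\cup(7,8)\cup(9,10)$. All integers in the open set $\bigcup_{j\in\Z}10^jE$ belong to $\fB$. We have $E+E+E=(3,30)$ and $3\in E+E+E/10$. So every point of $[3,30]$ is a sum of three points of this open set. By compactness and scaling, $\cS_{0,3}(N)\gg N^2$.
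\end{proof}

\subsection{Proof of Theorems~\ref{nonlinthm} and~\ref{polythm}}
\begin{proof}[Proof of Theorem~\ref{nonlinthm}]
Part (1) follows from Theorem~\ref{mainthm} and~\eqref{trivial}, since multiplication by $e(P(n))$ preserves the $U^{\ell+1}$ norm.

For part (2), we use~\cite[Proposition~3.1]{MTW}, which builds on work of Peluse. Under our hypotheses it gives $s\geq2$ and $c>0$ such that, for fixed $C$ and $1$-bounded functions $f_i$ supported on $[0,CN^\ell)$,
\[
\sum_{x\in\Z}\sum_{y\leq N}\prod_{i=0}^tf_i(x+P_i(y))\ll N^{\ell+1}\big(N^{-1}+\|f_t\|_{U^s[CN^\ell]}\big)^c.
\]
The same holds with any $f_j$ in place of $f_t$, by relabelling and, when $j=0$, by first replacing $x$ with $x-P_1(y)$. We absorb the condition $x\leq N^\ell$ into $f_0$. Since $\rev{\Lambda}$ and $w$ are $O(\log N)$ in this range, Theorem~\ref{mainthm} lets us replace $\rev{\Lambda}$ by $w$ one factor at a time.

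For part (3), put $Y=N^{1/\ell}$, and let $S_1(\alpha)$ and $S_2(\alpha)$ be the sums of $e(\alpha n^\ell)$ over $n\leq Y$ with weights $\rev{\Lambda}(n)$ and $w(n)$ respectively. Hua's inequality~\cite[Theorem~4]{Hua} states that
\[
\int_0^1\Big|\sum_{n\leq Y}e(\alpha n^\ell)\Big|^{2^\ell}\mathrm{d}\alpha\ll Y^{2^\ell-\ell}(\log Y)^{O(1)}.
\]
An even moment counts solutions to an equation, so a bound of the same shape holds for $S_1$ and $S_2$. The quantity to be estimated is
\[
\int_0^1(S_1^t-S_2^t)e(-N\alpha)\,\mathrm{d}\alpha\ll\sup_\alpha|S_1-S_2|\int_0^1\big(|S_1|^{t-1}+|S_2|^{t-1}\big)\mathrm{d}\alpha.
\]
The last integral is $\ll Y^{t-1-\ell}(\log Y)^{O(1)}$, and part (1) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{polythm}]
Choose $j$ with $2b^j\leq N^\ell<2b^{j+1}$. Take $x\in[\frac43b^j,\frac53b^j]$ with $x\equiv1\pmod W$, and $y\leq cN$ with $W\mid y$, where $c>0$ is small. Then every $x+P_i(y)$ lies in $[b^j,2b^j)$ and is coprime to $W$. So the sum involving $w$ in Theorem~\ref{nonlinthm}(2) is $\gg N^{\ell+1}$, and hence so is the sum involving $\rev{\Lambda}$.
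\end{proof}

\section{Further discussion on reversed primes}\label{discsect}
\subsection{The minor arc hypothesis and mixed bases}
Theorem~\ref{nonlinthm}(1) contains the minor arc estimate proposed in~\cite[Hypothesis~6.2]{HJ}. Indeed, let $B\geq1$, and suppose that $|\alpha-a/q|\leq1/q^2$ with $(a,q)=1$ and $(\log N)^B<q\leq N/(\log N)^B$. For large $N$ we have $\|W\alpha\|\geq1/2q$. Summing geometric series for each digit length gives
\[
\sum_{n\leq N}w(n)e(\alpha n)\ll\sum_{b^j\leq N}\min(b^j,q)\ll q\log(2N/q).
\]
Hence $\sum_{n\leq N}\rev{\Lambda}(n)e(\alpha n)\ll_BN/(\log N)^{B/2}$.

The proof of Theorem~\ref{linthm} treats the forms one at a time. It therefore still applies if each form $\psi_i$ with $i>r$ has its own base $b_i$. One then uses the set $\fB$ of that base, and includes the $i$-th factor in $\beta_p$ exactly when $p\mid b_i^3-b_i$. In all of our results, the only source of ineffectivity is the use of Siegel's theorem in Lemma~\ref{lenglem}.

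\subsection{Binary problems}
Our results do not settle Hcabdlog's conjecture $N=p_1+\rev{p_2}$ (see~\cite{CJ,HJ}), the equation $N=\rev{p_1}+\rev{p_2}$, or the existence of infinitely many primes whose reverse is prime. Each of these involves two forms with proportional linear parts, as do the Goldbach and twin prime conjectures, and such systems are not controlled by Gowers norms. Theorem~\ref{linthm} shows that this is the only obstacle left: in every base, all linear systems without such a pair of forms now have an asymptotic formula in reversed primes.

\end{document}
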